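\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\KO}{\mathsf{KO}}
\newcommand{\TMF}{\mathsf{TMF}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\HZ}{\mathsf{H}\Z}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\gl}{\mathrm{gl}}

\title{{\bf Bott inverted models and cyclotomic extensions}}
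\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, at all primes and heights, which homotopy fixed point spectra of Morava $E$-theory are localizations of suspension spectra of loop spaces. They are exactly the cyclotomic extensions of the $K(h)$-local sphere. In particular no loop space gives a Snaith theorem for real $K$-theory, for topological modular forms, or for Johnson--Wilson and Lubin--Tate theories of height at least two. This remains so when Thom spectra of loop maps are allowed. As an application we answer a question of Chatham, Hahn and Yuan about their tower of higher Snaith constructions.
\end{abstract}

\tableofcontents

\section{Introduction}

Inverting an element in a group ring is among the cheapest ways of producing a periodic cohomology theory together with all of its multiplicative structure. The prototype is Snaith's equivalence \cite{Snaith}
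\[
\Sigma^\infty \mathbf{CP}^\infty_+[\beta^{-1}]\xrightarrow{\ \simeq\ }\KU .
\]
Real $K$-theory, topological modular forms and Morava $E$-theory are harder to construct. One would like to know whether some other loop space does for them what $\mathbf{CP}^\infty$ does for $\KU$. The purpose of this paper is to show that none does, and to say exactly which theories of this kind can be reached.

\medskip
Several higher analogs of Snaith's construction are known. Fix a prime $p$ and a height $h\geq1$. Westerland \cite{Westerland} inverted a Picard graded class $z$ in the $K(h)$-local suspension spectrum of $K(\Z,h+1)$. For odd $p$ he identified the result $B(0)$ with the fixed points of Morava $E$-theory under the kernel of a determinant character. Carmeli, Schlank and Yanovski \cite{CSY} recognized such spectra as cyclotomic extensions of the sphere. Chatham, Hahn and Yuan \cite{CHY} continued the construction to a tower
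\[
B(0)\to B(1)\to\dots\to B(h-1),
\]
where $B(i)$ is obtained by inverting $z$ on an infinite loop space of $\BP\langle i\rangle$. Its last term is complex orientable. In Open Question~1 of \cite{CHY} they ask whether $B(1)$ can be identified in familiar terms, and whether it is related to a fixed point spectrum of Morava $E$-theory.

\medskip
Let $E$ denote Morava $E$-theory over $k=\overline{\F}_p$, and let $\G$ be the extended stabilizer group. We prove in Theorem~\ref{thm:group} that for a closed subgroup $H\subset\G$ there is a connected space $Y$ such that $E^{hH}$ is a $K(h)$-local localization of $\Sigma^\infty\Omega Y_+$ if and only if
\[
H=\{g\in\G \mid \chi(g)\equiv1 \bmod p^r,\ g|_{k'}=\mathrm{id}\}
\]
for some $0\leq r\leq\infty$ and some subfield $k'\subset k$. Here $\chi$ is the cyclotomic character. Thus the examples of Westerland and of Carmeli--Schlank--Yanovski, with their unramified extensions, are the only ones. We put no finiteness or commutativity condition on $\Omega Y$, any set of elements may be inverted, and the comparison with $E^{hH}$ need only be one of homotopy ring spectra.

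Theorem~\ref{thm:thom} treats Thom spectra of loop maps. It implies that $\KO$, the Adams summand at odd primes and $\TMF$ are not localizations of such Thom spectra. The same holds for $E(h)$ and $E$ when $h\geq2$. In the last section we identify $B(1)$ with a twisted $B(0)$-homology spectrum of a factor of a connected cover of $BU$ or $U$. We also show that no $B(i)$ with $i\geq1$ is of the form $E^{hH}$. This answers both parts of the question in \cite{CHY}; we do not compute the homotopy groups of these spectra.

\medskip
The proof rests on two observations. First, if a localization of $\Sigma^\infty\Omega Y_+$ looks like a Galois extension of the sphere, then $Y$ is $K(h)$-acyclic. Second, the spectrum of twists of $E$ over an acyclic space is discrete, and a discrete spectrum is automatically strictly commutative. Every twist therefore factors through the classifying space of the strict units of $E$. These were computed by Burklund, Schlank and Yuan \cite{BSY}, which is the one deep input, and $\G$ acts on their homotopy groups through an abelian quotient.

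\medskip
Twists of $K$-theory and of Morava $E$-theory by $K(\Z,h+2)$ were classified in \cite{AGG} and \cite{SW}. Proposition~\ref{prop:twists} is a version of these results for arbitrary acyclic spaces. It is known from \cite{Mahowald} and \cite{Rudyak} that the connective $K$-theory spectra are not Thom spectra. Chatham \cite{Chatham} proved that $2$-local $\mathsf{tmf}$ is not the Thom spectrum of a loop map. Those results concern connective spectra and say nothing about localizations, as the example of $\KU$ shows.

\section{Isolated points}

Unless stated otherwise we work in the $\infty$-category of $K(h)$-local spectra, with unit $\one$. Smash products, colimits and suspension spectra are implicitly localized, and we write $E_*X=\pi_*(E\wedge X)$. A \emph{ring} is an $\mathbb{E}_1$-algebra.

Let $\Gamma$ be the Honda formal group of height $h$ over $k$. Let $E$ be its Lubin--Tate spectrum, and $\mm\subset E_0$ the maximal ideal. The group
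\[
\G=\St\rtimes\mathrm{Gal}(k/\F_p),\qquad \St=\mathrm{Aut}(\Gamma),
\]
acts on $E$ by $\mathbb{E}_\infty$-ring maps. Recall that $\St$ is the group of units in the maximal order of a central division algebra $D$ of dimension $h^2$ over $\mathbf{Q}_p$. We denote the reduced norm by $\det\colon\St\to\Z_p^\times$.

\begin{definition}
A ring map $A\to R$ is a \emph{localization} if the multiplication $R\wedge_AR\to R$ is an equivalence.
\end{definition}

Localizations are closed under composition, smash products and filtered colimits, and they are preserved by $E\wedge-$. Inverting any set of homotopy classes gives a localization, and Picard graded classes are allowed. Indeed, the modules on which the classes act invertibly are closed under limits and colimits. A localization of ordinary ring spectra remains one after applying $L_{K(h)}$, so our results apply to integral constructions.

\begin{definition}
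A \emph{point} of a ring $A$ is an element of
\[
\Pt(A)=\pi_0\mathrm{Map}_{\mathrm{Alg}}(A,E).
\]
The group $\G$ acts on this set by composition. A point $x$ is \emph{isolated} if its $E$-linear extension $\bar x\colon E\wedge A\to E$ is a localization.
\end{definition}

\begin{lemma}\label{lem:loc}
If $A\to R$ is a localization, then the equivariant map $\Pt(R)\to\Pt(A)$ is injective. It sends isolated points to isolated points.
\end{lemma}

\begin{proof}
A ring map $A\to E$ is the same as a left $A$-module structure on the object $E$ of the category of $E$-modules. For a left $R$-module $N$ in that category we have
\[
R\wedge_AN\simeq R\wedge_AR\wedge_RN\simeq N.
\]
Hence restriction of scalars is fully faithful, and $\mathrm{Map}(R,E)\to\mathrm{Map}(A,E)$ is an inclusion of components. The second claim holds because $E\wedge A\to E\wedge R$ is a localization and localizations compose.
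\end{proof}

\begin{definition}
A ring $R$ is \emph{\'etale} if $E_*R$ is isomorphic, as a graded $E_*$-algebra, to the algebra $C(T,E_*)$ of continuous functions on a nonempty profinite set $T$.
\end{definition}

The set $T=T(R)$ is recovered as the set of $E_*$-algebra maps $E_*R\to E_*$. Such a map is $\mm$-adically continuous, so it is determined by its values on idempotents. The semilinear action of $\G$ on $E_*R$ induces an action on $T(R)$. Note that the property of being \'etale and the $\G$-set $T(R)$ depend only on the underlying homotopy ring spectrum.

\begin{lemma}\label{lem:etale}
If $R$ is \'etale, then $x\mapsto\bar x_*$ is an equivariant bijection $\Pt(R)\to T(R)$. Every point of $R$ is isolated.
\end{lemma}

\begin{proof}
Equivariance is clear. Given $t\in T(R)$, invert in the $E$-algebra $E\wedge R$ the characteristic functions of all clopen neighborhoods $U$ of $t$. Call the result $\Lambda_t$. These classes are central in homotopy. So, before $K(h)$-localization, the homotopy ring of $\Lambda_t$ is $\mathrm{colim}_UC(U,E_*)$; see \cite[\S7.2.3]{HA}.

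A regular sequence generating $\mm$ is regular on this colimit, and the quotient is
\[
\mathrm{colim}_UC(U,E_*/\mm)=E_*/\mm .
\]
The unit $E\to\Lambda_t$ is therefore a $K(h)$-local equivalence. Thus $E\wedge R\to\Lambda_t\simeq E$ is an isolated point inducing $t$. Any $E$-algebra map inducing $t$ inverts the same idempotents. It therefore factors through the initial $E$-algebra $\Lambda_t$, which proves uniqueness.
\end{proof}

\begin{example}\label{ex:etale}
For a closed subgroup $H\subset\G$ we have
\[
E_*E^{hH}\cong C(\G/H,E_*)
\]
by \cite{DH}; see \cite[\S5.4]{Rognes} for the passage to the residue field $k$. Hence $E^{hH}$ is \'etale, and $T(E^{hH})=\G/H$ with the translation action. We recall some standard cases.
\begin{enumerate}
\item For $h=1$, the spectrum $\KO$ is $E^{hH}$ with $H\cap\St=\{\pm1\}$. At an odd prime the Adams summand is $E^{hH}$ with $H\cap\St=\mu_{p-1}$.
\item For $h=2$, the spectrum $\TMF$ is a nonempty finite product of spectra $E^{hH}$. In each factor $H\cap\St$ is the finite automorphism group of a supersingular elliptic curve \cite{Behrens}.
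\item The Johnson--Wilson spectrum $E(h)$ is, as a homotopy ring spectrum, $E^{hH}$ with $H\cap\St=\mu_{p^h-1}$.
\end{enumerate}
\end{example}

Next we describe the points of a Thom spectrum. Let $Y$ be a pointed connected space. Let $\xi\colon\Omega Y\to\Pic(\one)$ be a loop map to the Picard space of $K(h)$-local spectra. Its colimit $M\xi$ is a ring. This covers the localizations of all classical Thom spectra of loop maps, and for the trivial map we get $\Sigma^\infty\Omega Y_+$. We write
\[
\Tw(Y)=[Y,\BGL_1E]
\]
for the abelian group of pointed homotopy classes, with its natural $\G$-action.

\begin{lemma}\label{lem:thom}
The set $\Pt(M\xi)$ is either empty or a torsor under $\Tw(Y)$, and $g(\tau\cdot x)=g\tau\cdot gx$ for $g\in\G$. If $\xi$ is trivial, then $\Pt(M\xi)=\Tw(Y)$ as a $\G$-set. If $M\xi$ has an isolated point, then $Y$ is $K(h)$-acyclic.
\end{lemma}

\begin{proof}
The ring $E\wedge M\xi$ is the $K(h)$-localized Thom spectrum of the composite loop map $\xi_E\colon\Omega Y\to\Pic(E)$. By the universal property of Thom spectra \cite[\S3]{ACB}, the space of $E$-algebra maps $E\wedge M\xi\to E$ is the space of nullhomotopies of $\xi_E$ as a loop map.

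Equivalently, this is the space of pointed nullhomotopies of $Y\to B\Pic(E)$. Since $Y$ is connected, it is empty or a torsor under
\[
\mathrm{Map}_*(Y,\Pic(E))=\mathrm{Map}_*(Y,\BGL_1E).
\]
The description is natural in automorphisms of $E$. For trivial $\xi$ the constant nullhomotopy is fixed by $\G$. This proves the first two claims.

The nullhomotopy associated with a point $x$ gives an equivalence of $E$-algebras $E\wedge M\xi\simeq E\wedge\Omega Y_+$. It carries $\bar x$ to the augmentation. If $x$ is isolated, the bar construction yields
\[
E\wedge Y_+\simeq E\wedge_{E\wedge\Omega Y_+}E\xrightarrow{\ \simeq\ }E .
\]
So the reduced spectrum $E\wedge Y$ is $K(h)$-acyclic. Since $K(h)_*E\neq0$, the K\"unneth isomorphism shows that $Y$ is $K(h)$-acyclic.
\end{proof}

\section{The classification}

In this section we compute the twists of an acyclic space and deduce the main results. Spectra of units and mapping spectra are formed in the category of all spectra. The spectrum of \emph{strict units} of $E$ is
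\[
\mathbb{G}_m(E)=\tau_{\geq0}F(\HZ,\gl_1E).
\]
It is an $\HZ$-module on which $\G$ acts linearly. By \cite[\S8]{BSY} it has exactly two nonzero homotopy groups,
\begin{equation}\label{eq:strict}
\pi_0\mathbb{G}_m(E)\cong k^\times,\qquad \pi_{h+1}\mathbb{G}_m(E)\cong\Z_p .
\end{equation}
The first isomorphism is given by reduction modulo $\mm$. Thus $\G$ acts on $\pi_0$ through the Galois group.

On $\pi_{h+1}$ the group acts through a character $\chi\colon\G\to\Z_p^\times$. The quotient $\pi_{h+1}/p^r$ is the group $[\Sigma^h\HZ/p^r,\gl_1E]$ of $p^r$th roots of unity of height $h$. So $\chi$ is the cyclotomic character of \cite{CSY}. Its restriction to $\St$ is $\det$ by \cite[\S5]{CSY}, a result which goes back to the computations of Ravenel and Wilson.

\begin{proposition}\label{prop:twists}
For a pointed connected $K(h)$-acyclic space $Y$ there is an isomorphism
\[
\Tw(Y)\cong H^{h+2}(Y;\Z_p)\oplus\mathrm{Hom}(\pi_1Y,k^\times).
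\]
An element $g\in\G$ acts on the first summand by the scalar $\chi(g)$, and on the second through its action on $k$. The second component of a twist is the induced map $\pi_1Y\to E_0^\times\to k^\times$.
\end{proposition}

\begin{proof}
Put $P=\tau_{\geq0}F(\Sigma^\infty Y,\Sigma\gl_1E)$, so that $\pi_0P=\Tw(Y)$. The unit component of $\GL_1E$ is equivalent, as a pointed space, to the zero component of $\Omega^\infty E$. For $j\geq1$ the space $\Sigma^{j-1}Y$ is connected, and hence
\[
\pi_jP=[\Sigma^{j-1}Y,\GL_1E]\cong\widetilde E^{1-j}(Y).
\]
This group is zero because $E$ is $K(h)$-local. So $P$ is an Eilenberg--MacLane spectrum in degree zero.

It follows that restriction along the unit of $\HZ$ is an isomorphism $[\HZ,P]\to\pi_0P$. Since $\HZ$ is connective and $\Sigma^\infty Y$ is $1$-connective, we obtain equivariant isomorphisms
\[
\Tw(Y)\cong[\HZ\wedge\Sigma^\infty Y,\Sigma\gl_1E]\cong[\Sigma^\infty Y,\Sigma\mathbb{G}_m(E)].
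\]

By \eqref{eq:strict} the $\HZ$-module $\mathbb{G}_m(E)$ splits as $\Sigma^{h+1}\mathsf{H}\Z_p\vee\mathsf{H}k^\times$. There are no nonzero linear maps between the two summands, because $\mathrm{Ext}^s_{\Z}$ vanishes for $s<0$ and for $s\geq2$. Every $g\in\G$ therefore acts diagonally, by its action on the two homotopy groups. The proposition follows.
\end{proof}

For $0\leq r\leq\infty$ and a subfield $k'\subset k$ define the closed normal subgroup
\[
\G(r,k')=\{g\in\G\mid \chi(g)-1\in p^r\Z_p,\ g|_{k'}=\mathrm{id}\},
\]
with the convention $p^\infty=0$. For example, $E^{h\G(\infty,\F_p)}$ is $p$-complete $\KU$ when $h=1$.

\begin{theorem}\label{thm:group}
Let $Y$ be a pointed connected space, and let $R$ be an \'etale localization of $\Sigma^\infty\Omega Y_+$. Then the stabilizer of each element of $T(R)$ is one of the groups $\G(r,k')$.

For a closed subgroup $H\subset\G$, the following are equivalent.
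\begin{enumerate}
\item The homotopy ring spectrum $E^{hH}$ is equivalent to a localization of $\Sigma^\infty\Omega Y_+$ for some pointed connected space $Y$.
\item $H=\G(r,k')$ for some $r$ and $k'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:loc} and~\ref{lem:etale}, the nonempty set $T(R)$ embeds equivariantly in $\Pt(\Sigma^\infty\Omega Y_+)$, and its image consists of isolated points. Lemma~\ref{lem:thom} shows that $Y$ is $K(h)$-acyclic and that $T(R)$ embeds equivariantly in $\Tw(Y)$.

Write the image of $t\in T(R)$ as a pair $(a,b)$, using Proposition~\ref{prop:twists}. The annihilator of $a$ in $\Z_p$ is $p^r\Z_p$ for some $0\leq r\leq\infty$. Let $k'$ be the field generated by the values of $b$. Then $g$ fixes $(a,b)$ if and only if $\chi(g)-1\in p^r\Z_p$ and $g$ fixes $k'$. This proves the first statement. With Example~\ref{ex:etale} it also shows that (1) implies (2).

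The converse is known, and we recall why. Let $r$ be finite. By \cite{CSY}, the Galois extension $E^{h\G(r,\F_p)}$ is obtained by inverting an idempotent in $\Sigma^\infty K(\Z/p^r,h)_+$, compatibly in $r$. Let $k'$ be finite. The Teichm\"uller map exhibits $W(k')$ as a factor of $\Z_p[k'^\times]$. Inverting the corresponding idempotent in $\Sigma^\infty k'^\times_+$ gives the unramified extension $E^{h\G(0,k')}$.

The smash product of these two extensions is $E^{h\G(r,k')}$, because $\G$ surjects onto $\Z_p^\times\times\mathrm{Gal}(k/\F_p)$. So we may take
\[
Y=K(\Z/p^r,h+1)\times K(k'^\times,1).
\]
The cases where $r$ or $k'$ is infinite follow by passing to filtered colimits.
\end{proof}

For a Thom spectrum the linear action on $\Tw(Y)$ is replaced by an affine one. This weakens the conclusion, but it still excludes the theories of Example~\ref{ex:etale}.

\begin{theorem}\label{thm:thom}
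Let $R$ be an \'etale localization of the Thom spectrum of a loop map $\xi\colon\Omega Y\to\Pic(\one)$. Let $H\subset\St$ be the stabilizer in $\St$ of an element of $T(R)$. Then $H$ contains the commutator subgroup of $\ker(\det)$. If $H$ is finite, then $h=1$ and $H$ is trivial.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:loc} and~\ref{lem:etale}, the group $H$ is the stabilizer in $\St$ of an isolated point $x$ of $M\xi$. By Lemma~\ref{lem:thom} the space $Y$ is $K(h)$-acyclic, and the equation $gx=c(g)\cdot x$ defines a function $c\colon\St\to\Tw(Y)$. It satisfies
\begin{equation}\label{eq:cocycle}
c(gg')=c(g)+g\,c(g'),\qquad H=c^{-1}(0).
\end{equation}
By Proposition~\ref{prop:twists} the group $\ker(\det)$ acts trivially on $\Tw(Y)$. The restriction of $c$ to it is thus a homomorphism to an abelian group. This proves the first claim.

Suppose that $h\geq2$. The Lie algebra of the compact $p$-adic Lie group $\ker(\det)$ consists of the elements of reduced trace zero in $D$, and it is not abelian. If the commutator subgroup were finite, some open subgroup would meet it trivially and would be abelian. So the commutator subgroup is infinite, and hence so is $H$.

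Now let $h=1$, so that $\St=\Z_p^\times$. Suppose that $H$ contains an element $u\neq1$. We show that $H$ is infinite. Write $c=(c_1,c_2)$ as in Proposition~\ref{prop:twists}. Comparing $c(ug)$ with $c(gu)$ in \eqref{eq:cocycle} gives
\[
(u-1)\,c_1(g)=0\quad\text{for all }g\in\St .
\]
Let $e$ be the valuation of $u-1$, and put $U=1+p^{e+1}\Z_p$. All values of $c_1$ are killed by $p^e$, so $U$ acts trivially on them. Hence $c_1|_U$ is a homomorphism, and it vanishes on all $p^e$th powers.

It remains to see that $c_2$ vanishes on $U$. For $\gamma\in\pi_1Y$ consider the invertible spectrum $L=\xi(\gamma)$. The point $x$ restricts to a generator $x_\gamma$ of the free rank one $E_0$-module $E^0(L)$. Restricting the torsor structure along $\gamma\colon S^1\to Y$ shows that $c_2(g)(\gamma)$ is the reduction of $gx_\gamma/x_\gamma$ modulo $\mm$. In other words, it is the scalar by which $g$ acts on the line $E^0(L)/\mm$. The action on a Morava module is continuous, $U$ is a pro-$p$ group, and the discrete group $k^\times$ has no $p$-torsion. So this scalar is $1$ for $g\in U$. We conclude that $H$ contains the infinite group of $p^e$th powers in $U$.
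\end{proof}

\begin{corollary}\label{cor:none}
None of the following homotopy ring spectra is $K(h)$-locally equivalent to a localization of the Thom spectrum of a loop map:
\begin{enumerate}
\item for $h=1$, the spectrum $\KO$ at any prime, and the Adams summand at any odd prime;
\item for $h=2$, the spectrum $\TMF$ at any prime;
\item for $h\geq2$, the spectrum $E(h)$, and $E^{hH}$ for any closed subgroup $H$ with $H\cap\St$ finite.
\end{enumerate}
In particular, none of them is obtained by inverting elements in the suspension spectrum of a loop space, either integrally or after localization at a prime.
\end{corollary}

\begin{proof}
Projection onto a factor of a finite product is a localization. The result therefore follows from Example~\ref{ex:etale} and Theorem~\ref{thm:thom}.
\end{proof}

\begin{remark}
It is essential to work with groups rather than monoids. Let $R$ be an ordinary $\mathbb{E}_\infty$-ring with a unit $\beta\in\pi_dR$, where $d>0$. Give $\Omega^\infty R$ its multiplicative monoid structure. Multiplication by the stable class of $\beta\colon S^d\to\Omega^\infty R$ kills the summand of $\Sigma^\infty\Omega^\infty R_+$ given by the element $0$. On the complementary summand it is the structure map of the periodic spectrum $R$. Hence
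\[
\Sigma^\infty\Omega^\infty R_+[\beta^{-1}]\simeq
\mathrm{colim}_n\,\Sigma^{-nd}\Sigma^\infty\Omega^\infty\Sigma^{nd}R\simeq R .
\]
This well known presentation exists for every periodic theory, and it presupposes the theory it presents.
\end{remark}

\section{The Bockstein tower}

We recall the tower from \cite{CHY}. Put $\nu(i)=(p^{i+1}-1)/(p-1)$, and for $0\leq i\leq h-1$ let
\[
X_i=\Sigma^{2\nu(i)+h-i-1}\BP\langle i\rangle .
\]
The $v_i$-Bocksteins give maps $X_{i-1}\to X_i$. The class $z$ is defined in the Picard graded homotopy of $\Sigma^\infty\Omega^\infty X_{0+}$, and
\[
B(i)=\Sigma^\infty\Omega^\infty X_{i+}[z^{-1}].
\]
These rings are nonzero by \cite{CHY}. For $i\geq1$ the Bockstein belongs to a cofiber sequence
\begin{equation}\label{eq:bockstein}
X_{i-1}\to X_i\xrightarrow{v_i}\Sigma^{2\nu(i-1)+h-i+1}\BP\langle i\rangle\xrightarrow{\delta}\Sigma X_{i-1}.
\end{equation}
Let $Z_i$ denote the infinite loop space of its third term.

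The space $Z_1=\Omega^\infty\Sigma^{h+2}\BP\langle1\rangle$ is a $p$-local factor of the $(h+1)$-connected cover of $BU$ if $h$ is even, and of $U$ if $h$ is odd. On this space $\delta$ is a fundamental class $Z_1\to K(\Z_{(p)},h+2)$. The identification of the stages of the tower is formal.

\begin{proposition}\label{prop:tower}
For $1\leq i\leq h-1$, the commutative $B(i-1)$-algebra $B(i)$ is the Thom spectrum of the infinite loop map
\[
Z_i\xrightarrow{\delta}\Omega^\infty\Sigma X_{i-1}\to\BGL_1B(i-1).
\]
In particular $B(1)$ is the $B(0)$-homology spectrum of $Z_1$ twisted by a fundamental class, and
\[
B(1)\wedge_{B(0)}B(1)\simeq B(1)\wedge Z_{1+}.
\]
\end{proposition}

\begin{proof}
The functor $X\mapsto\Sigma^\infty\Omega^\infty X_+$ from connective spectra to commutative rings is left adjoint to $\gl_1$. Rotating \eqref{eq:bockstein} exhibits $X_i$ as the cofiber of a map of connective spectra with target $X_{i-1}$. The functor takes this cofiber to a pushout. Since $z$ comes from $X_{i-1}$, inverting it gives
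\[
B(i)\simeq B(i-1)\wedge_{\Sigma^\infty\Omega Z_{i+}}\one .
\]
This is the stated Thom spectrum, with the sign of $\delta$ fixed by the rotation. The last assertion is the Thom isomorphism \cite[\S3]{ACB}.
\end{proof}

Thus $B(1)$ is built over the fixed point spectrum $B(0)$ in the way that $\mathsf{MU}$ is built over the sphere. To see that it is not a fixed point spectrum itself we use two classical results, both about ordinary spaces and spectra.

The first is Bousfield's theorem that a $K(h)$-acyclic space is $K(m)$-acyclic for $1\leq m\leq h$ \cite{Bousfield}. The second is the theorem of Bousfield and Kuhn that $L_{K(m)}X$ is a retract of $L_{K(m)}\Sigma^\infty\Omega^\infty X$ for every spectrum $X$ and every $m\geq1$ \cite{Kuhn}.

\begin{lemma}\label{lem:infinite}
Let $X$ be a connective spectrum. If $\Sigma^\infty\Omega^\infty X_+$ has an \'etale localization, then $K(m)_*X=0$ for $1\leq m\leq h$.
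\end{lemma}

\begin{proof}
Put $Y=\Omega^\infty\Sigma X$. By Lemmas~\ref{lem:loc}, \ref{lem:etale} and~\ref{lem:thom}, the space $Y$ is $K(h)$-acyclic. It is then $K(m)$-acyclic for $1\leq m\leq h$. So the retract $L_{K(m)}\Sigma X$ of $L_{K(m)}\Sigma^\infty Y$ vanishes.
\end{proof}

\begin{theorem}\label{thm:tower}
Let $1\leq i\leq h-1$. Neither $B(i)$ nor any localization of it is equivalent, as a homotopy ring spectrum, to $E^{hH}$ for a closed subgroup $H\subset\G$.
\end{theorem}

\begin{proof}
Such a ring would be an \'etale localization of $\Sigma^\infty\Omega^\infty X_{i+}$, by Example~\ref{ex:etale}. Lemma~\ref{lem:infinite} would then give $K(1)_*\BP\langle i\rangle=0$. This is false for $i\geq1$: the spectrum $E(i)=v_i^{-1}\BP\langle i\rangle$ is a colimit of shifts of $\BP\langle i\rangle$, and $K(1)_*E(i)\neq0$ by \cite[Theorem~2.1]{Ravenel}.
\end{proof}

\end{document}
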